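\documentclass[a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{innercustomthm}{Theorem}
\newenvironment{customthm}[1]
{\renewcommand\theinnercustomthm{#1}\innercustomthm}
{\endinnercustomthm}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\alg}{\mathrm{alg}}
\newcommand{\Sol}{\mathrm{Sol}}
\newcommand{\Nil}{\mathrm{Nil}}
\newcommand{\Hig}{\mathrm{Hig}}
\newcommand{\gen}[1]{\langle #1\rangle}
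\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\chr}{char}

\title[Algebraically good groups]{Algebraically good groups:\\ profinite comparison and extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A discrete group is algebraically good over a field if its pro-algebraic completion computes its cohomology with finite-dimensional coefficients. We show that in characteristic zero this property neither implies nor follows from goodness in the sense of Serre. In fact, any finite or cofinite set of characteristics is the set where goodness fails for the fundamental group of some closed aspherical manifold. For the set $\{0\}$ the manifold may be taken of dimension four, with residually finite fundamental group.

We also prove that algebraic goodness, unlike Serre's, is not closed under extensions: it can be lost by passing to a mapping torus.
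\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The cohomology of a discrete group $\Gamma$ is often studied through a completion of $\Gamma$, and it is then important to know whether anything is lost. Serre \cite[I, \S 2.6]{Serre} calls $\Gamma$ \emph{good} if $\Gamma$ and its profinite completion have the same cohomology with finite coefficients. Replacing finite modules by finite-dimensional representations over a field $k$, and the profinite completion by the pro-algebraic one, gives the \emph{algebraically good} groups studied by Katzarkov, Pantev and To\"en \cite{KPT09}. These are exactly the groups for which the schematization \cite{Toen} of $K(\Gamma,1)$ has no higher homotopy groups. They are used to compute schematic homotopy types and to obstruct K\"ahler structures \cite{KPT08, Pridham}, and more recently to recover cohomology theories of varieties from fundamental groupoids \cite{Kweon}.

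The standard examples are the same for both notions: finite groups, finitely generated free or nilpotent groups, surface groups and fundamental groups of Artin neighbourhoods \cite{KPT09, Pridham}. The general theory is less symmetric. Serre's class is closed under extensions whose kernel has a finite classifying space. The extension theorem of \cite[Section 4]{KPT09}, on the other hand, requires the kernel to be free. This leaves two basic questions about groups with a finite classifying space.
\begin{itemize}
\item Does one of the two kinds of goodness imply the other?
\item Is an extension of algebraically good groups algebraically good?
\end{itemize}
We have not seen these stated as conjectures, and we know of no answer to either in the literature.

In this paper we answer both questions in the negative, even for fundamental groups of closed aspherical manifolds. Let us say \emph{$k$-good} for algebraically good over $k$. A group is good in Serre's sense precisely when it is $\F_p$-good for every prime $p$, so the first question asks how goodness depends on the characteristic. Our main result is the following.

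\begin{customthm}{\ref{T:main}}
Let $\Sigma$ be a finite or cofinite subset of $\{0\}\cup\{\text{primes}\}$. For every $n\ge 7$ there is a closed aspherical $n$-manifold $M$ such that, for every field $k$,
\[
\pi_1M \text{ is $k$-good}\iff \chr k\notin\Sigma .
\]
If $\Sigma=\{0\}$, such a manifold exists for every $n\geq4$ and may be chosen with $\pi_1M$ residually finite.
\end{customthm}

Thus there is a closed aspherical $4$-manifold whose fundamental group is residually finite and good in Serre's sense, but whose schematization over $\mathbb C$ is not aspherical. In the other direction, a group may be algebraically good in characteristic zero and violate Serre's condition at every prime.

The second question is answered by a fibration over the circle.

\begin{customthm}{\ref{T:extension}}
There is a closed aspherical $4$-manifold $M$ with a self-homeomorphism $\Phi$ such that $\pi_1M$ is residually finite and $k$-good for every field $k$, while the fundamental group $\pi_1M\rtimes_\Phi\Z$ of the mapping torus is not $k$-good for any field of characteristic zero.
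\end{customthm}

Both theorems come from one observation. The central generator $t$ of the integral Heisenberg group has only roots of unity as eigenvalues in finite-dimensional representations. This is a strong constraint in characteristic zero, but every nonzero element of a finite field is a root of unity. We use the constraint in two ways. First we construct a cohomology class which can only be killed by a representation where $t$ has a forbidden eigenvalue. Then we construct classes which can never be killed, but which only occur when $t$ has a forbidden eigenvalue.

Section \ref{S:background} recalls the definitions. In Section \ref{S:combination} we prove combination theorems over an arbitrary field and show that the reflection trick preserves both goodness and its failure. The groups are constructed in Section \ref{S:examples}. Section \ref{S:comparison} contains the proofs of the two theorems, together with a weak implication that does hold (Proposition \ref{P:almostall}).

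Several ingredients are borrowed. The effaceability criterion is that of \cite{Serre} and \cite[Lemma 4.15]{KPT09}. Our combination theorems are modelled on the extension theorems in these two sources and on the profinite results for amalgams in \cite{GJZ, Lorensen}. Obstructing linearity by eigenvalue arguments is classical, see for instance \cite{Wehrfritz, DS}. The use of acyclic groups in place of cells follows \cite{BDH}, and the use of Davis's reflection trick to transfer group-theoretic phenomena to closed manifolds follows \cite{Mess}.

Our examples have limitations. The groups that fail in characteristic zero are not linear, and those that fail at some prime are not residually finite. We do not know whether the two notions agree for linear groups with a finite classifying space, or for aspherical smooth projective varieties.

\section{Background}\label{S:background}

\subsection{Notation and conventions}
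Throughout, $k$ is an arbitrary field and unadorned tensor products of vector spaces are over $k$. A \emph{representation} of a group $\Gamma$ is a $k\Gamma$-module of finite dimension over $k$. A subgroup $C\le\Gamma$ is a \emph{retract} if the identity of $C$ extends to a homomorphism $\Gamma\to C$. In an amalgam $G_1*_CG_2$ the maps $C\to G_i$ are injective. We use the standard tools of group cohomology \cite{Brown} freely, including the fact that gluing aspherical spaces along a $\pi_1$-injective aspherical subspace gives an aspherical space.

We also need two results on residual finiteness. Finitely generated linear groups over any field are residually finite \cite{Malcev}. An amalgam of two residually finite groups along a common retract is residually finite \cite{BE}.

\subsection{Algebraically good groups}
Let $\cO(\Gamma)$ be the Hopf algebra of matrix coefficients of representations of $\Gamma$. Its spectrum is the pro-algebraic completion of $\Gamma$, and its linear dual is the pseudocompact completion of $k\Gamma$. Its comodules are the $k\Gamma$-modules that are unions of representations. We write $H^*_{\alg}(\Gamma,-)$ for the derived functors of invariants on comodules. They commute with direct limits, they are computed by the Hochschild complex $V\otimes\cO(\Gamma)^{\otimes\bullet}$, and they vanish in positive degrees on $V\otimes\cO(\Gamma)$ for every comodule $V$, see \cite[Part I, Chapter 4]{Jantzen}. There is a morphism of $\delta$-functors
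\begin{equation}\label{E:comparison}
c\colon H^*_{\alg}(\Gamma,V)\longrightarrow H^*(\Gamma,V)
\end{equation}
which is the identity in degree zero.

\begin{defn}
The group $\Gamma$ is \emph{$k$-good} if \eqref{E:comparison} is an isomorphism for every representation $V$.
\end{defn}

For $k=\F_p$ the source of \eqref{E:comparison} is the continuous cohomology of the profinite completion $\widehat\Gamma$. Every finite $\Gamma$-module has a filtration whose quotients are representations over finite prime fields. By the five lemma, $\Gamma$ is therefore good in Serre's sense if and only if it is $\F_p$-good for all $p$.

We say that a map of modules \emph{kills} a cohomology class if it sends it to zero. The following criterion is essentially \cite[Lemma 4.15]{KPT09}. We include the proof because we need condition (3).

\begin{lem}\label{L:criterion}
The following conditions are equivalent. In the last two, $V$ ranges over all representations and $x$ over all classes in $H^n(\Gamma,V)$ with $n\geq1$.
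\begin{enumerate}
\item $\Gamma$ is $k$-good.
\item Each $x$ is killed by an injection of representations $V\to W$.
\item Each $x$ is killed by a map $V\to V\otimes I$, $v\mapsto v\otimes e$, where $I$ is a representation and $e\in I$ is a nonzero invariant vector.
\end{enumerate}
\end{lem}

\begin{proof}
The comodule $\cO(\Gamma)$ is the directed union of its finite-dimensional subcomodules $I$ containing $1$. So every class in $H^n_\alg(\Gamma,V)$ with $n\ge1$ is killed by a map as in (3). Hence (1) implies (3), and (3) clearly implies (2).

Assume (2), and suppose inductively that $c$ is bijective in degree $n-1$ for all representations. A class in $H^n(\Gamma,V)$ killed by $V\to W$ is the boundary of a class in $H^{n-1}(\Gamma,W/V)$, so it lies in the image of $c$. Now let $x\in H^n_\alg(\Gamma,V)$ satisfy $c(x)=0$. By the first paragraph $x=\partial y$ with $y\in H_\alg^{n-1}(\Gamma,W/V)$, for a suitable $W$. Then $c(y)$ lifts to $H^{n-1}(\Gamma,W)$. By induction $y$ lifts to $H^{n-1}_\alg(\Gamma,W)$, so $x=0$.
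\end{proof}

A class in $H^1(\Gamma,V)$ is killed by the extension $0\to V\to W\to k\to0$ that it classifies. So only degrees $n\ge2$ matter in (2), and free groups are $k$-good. Finite groups are $k$-good because all their modules are comodules.

\begin{rem}
Let $X$ be an aspherical complex with fundamental group $\Gamma$. Then $\Gamma$ is $k$-good exactly when the bounded derived category of finite rank local systems on $X$ maps by an equivalence to the homotopy category of $\infty$-local systems with finite-dimensional fibres. The latter are the finitely generated twisted modules over the cochain algebra $C^*(X,k)$ \cite[Theorem 8.4]{CHL}. Theorem \ref{T:main} thus prescribes the characteristics in which these two categories agree. This interpretation is not used below.
\end{rem}

\subsection{The reflection trick}\label{S:davis}
We recall Davis's construction \cite[Section 11.1]{Davis}. Let $K$ be a compact connected aspherical PL $n$-manifold with nonempty boundary, and put $\pi=\pi_1K$. Choose a flag PL triangulation $L$ of $\partial K$, with vertex set $S$, and let $K_s\subset\partial K$ be the cell dual to $s\in S$. Define
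\[
D(K)=\big((\Z/2)^S\times K\big)/\!\sim,
\]
where $(g,x)\sim(g',x)$ if $g-g'$ lies in the span of those $s$ for which $x\in K_s$. Then $D(K)$ is a closed aspherical $n$-manifold, and the projection $D(K)\to K$ is a retraction onto $\{0\}\times K$.

For a simplicial complex $J$ let $W(J)$ be the right-angled Coxeter group with one generating involution for each vertex, adjacent vertices commuting. Any set of vertices generates the Coxeter group of the full subcomplex that it spans, and this subgroup is a retract. If $\widetilde L$ is the preimage of $L$ in the universal cover of $K$, then $\pi_1D(K)$ is a subgroup of finite index in $W(\widetilde L)\rtimes\pi$.

\section{Combination theorems}\label{S:combination}

\subsection{Effaceable subgroups}
We begin with two ways of passing to a subgroup.

\begin{lem}\label{L:subgroups}
Retracts and subgroups of finite index of a $k$-good group are $k$-good.
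\end{lem}

\begin{proof}
Let $C\le\Gamma$ be the subgroup, $V$ a representation of $C$ and $x\in H^n(C,V)$ with $n\ge1$. If $C$ is a retract, we pull $V$ and $x$ back to $\Gamma$, kill the class there and restrict to $C$.

If $C$ has finite index, let $U$ be the representation of $\Gamma$ coinduced from $V$. By Shapiro's lemma, $x$ is obtained from some $y\in H^n(\Gamma,U)$ by restricting to $C$ and applying the canonical map $U\to V$. Choose an injection $U\to W$ killing $y$. Its pushout along $U\to V$ is an injection of representations of $C$ killing $x$.
\end{proof}

To go from subgroups to the whole group we must kill their classes using only representations of the whole group.

\begin{defn}
A subgroup $C\le\Gamma$ is \emph{effaceable in $\Gamma$} (over $k$) if, for every representation $V$ of $\Gamma$ and every $n\ge1$, each class in $H^n(C,V)$ is killed by an injection $V\to W$ of representations of $\Gamma$.
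\end{defn}

By composing injections we can then kill any finite number of classes.

\begin{lem}\label{L:effaceable}
A subgroup $C\le\Gamma$ is effaceable in $\Gamma$ in each of the following cases.
\begin{enumerate}
\item $C$ is $k$-good and is a retract of $\Gamma$.
\item $C\cong\Z^d$ and $\Gamma=C\rtimes Q$ for some group $Q$.
\item $\chr k=p>0$; the group $C$ is $\F_p$-good and has a finite classifying space; $C$ has finite image in every representation of $\Gamma$; and every subgroup of finite index in $C$ contains $C\cap\Gamma'$ for some normal subgroup $\Gamma'$ of finite index in $\Gamma$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $V$ be a representation of $\Gamma$ and $x\in H^n(C,V)$ with $n\ge1$. In each case we find a representation $I$ of $\Gamma$ with a nonzero invariant vector such that $V\to V\otimes I$ kills $x$.

(1) Apply Lemma \ref{L:criterion}(3) to $C$, and let $\Gamma$ act on $I$ through the retraction.

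(2) The group $\Gamma$ acts on the set $C=\Gamma/Q$, hence on $kC$. It preserves the powers of the augmentation ideal $\mathfrak a$. So $I_j=(kC/\mathfrak a^j)^*$, $j\ge1$, is a representation of $\Gamma$ containing the augmentation as an invariant vector. The union $I_\infty$ of the $I_j$ is the $\mathfrak a$-power torsion submodule of the injective module $(kC)^*$. As $kC$ is commutative and noetherian, $I_\infty$ is injective over $kC$. So is $V\otimes I_\infty$, since
\[
\Hom_C(-,V\otimes I_\infty)\cong\Hom_C(-\otimes V^*,I_\infty).
\]
The cohomology of $C$ commutes with direct limits, so $x$ dies in some $V\otimes I_j$.

(3) Let $C_1\le C$ be a subgroup of finite index acting trivially on $V$. Then $H^n(C_1,V)=H^n(C_1,\F_p)\otimes_{\F_p}V$, and $H^n(C_1,\F_p)$ is finite. By Lemma \ref{L:subgroups} all of $H^n(C_1,\F_p)$ is killed by an injection of $\F_p$ into a finite $\F_pC_1$-module. This injection splits over the kernel $C_2$ of the action on that module. Hence $x$ restricts to zero on $C_2$.

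Choose $\Gamma'$ with $C'=C\cap\Gamma'\le C_2$. Let $I$ be the space of functions $\Gamma/\Gamma'\to k$, with invariant vector $1$. As a $C$-set, $\Gamma/\Gamma'$ is a union of copies of $C/C'$. By Shapiro's lemma $H^n(C,V\otimes I)$ is a sum of copies of $H^n(C',V)$, and each component of the image of $x$ is its restriction to $C'$. This is zero.
\end{proof}

\subsection{Amalgams and extensions}

\begin{prop}\label{P:amalgam}
Let $\Gamma=G_1*_CG_2$. If $G_1$, $G_2$ and $C$ are effaceable in $\Gamma$, then $\Gamma$ is $k$-good.
\end{prop}

\begin{proof}
Let $x\in H^n(\Gamma,V)$ with $n\ge2$. After enlarging $V$ we may assume that $x$ restricts to zero on $G_1$ and $G_2$. By the Mayer--Vietoris sequence $x$ is then the boundary of a class in $H^{n-1}(C,V)$. A further enlargement kills that class, and with it $x$.
\end{proof}

\begin{prop}\label{P:extension}
Let $1\to N\to\Gamma\to Q\to1$ be exact. Suppose that $Q$ is $k$-good, that $N$ is effaceable in $\Gamma$, and that $H^j(N,V)$ is finite-dimensional for all $j$ and all representations $V$ of $\Gamma$. Then $\Gamma$ is $k$-good.
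\end{prop}

\begin{proof}
Let $x\in H^n(\Gamma,V)$, $n\ge1$, lie in the $i$-th step of the Hochschild--Serre filtration, where $0\le i\le n$. It suffices to find an injection of representations that moves $x$ into step $i+1$. The class of $x$ in $E_\infty^{i,n-i}$ is represented by an element
\[
y\in E_2^{i,n-i}=H^i(Q,H^{n-i}(N,V)),
\]
and by naturality it is enough to kill $y$. If $i<n$, choose an injection that kills the whole of $H^{n-i}(N,V)$. If $i=n$, Lemma \ref{L:criterion}(3) gives a representation $I$ of $Q$ such that $V^N\to V^N\otimes I=(V\otimes I)^N$ kills $y$, and we use $V\to V\otimes I$.
\end{proof}

\begin{cor}\label{C:closure}
The following groups are $k$-good:
\begin{enumerate}
\item a semidirect product $\Z^d\rtimes F$ with $F$ free;
\item the product of a $k$-good group with a finite group;
\item an amalgam of two $k$-good groups along a common retract.
\end{enumerate}
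A free product of two groups is $k$-good if and only if both factors are.
\end{cor}

\begin{proof}
The first two claims follow from Proposition \ref{P:extension}, with $N$ equal to $\Z^d$ or to the finite factor, together with parts (2) and (1) of Lemma \ref{L:effaceable}. For the third, if $C$ is a retract of both $G_1$ and $G_2$, then it is $k$-good, and all three groups are retracts of $G_1*_CG_2$. So Lemma \ref{L:effaceable}(1) and Proposition \ref{P:amalgam} apply. The last statement follows from (3) and Lemma \ref{L:subgroups}.
\end{proof}

\subsection{Closed aspherical manifolds}
We keep the notation of Section \ref{S:davis}.

\begin{thm}\label{T:davis}
The group $\pi_1D(K)$ is $k$-good if and only if $\pi=\pi_1K$ is $k$-good. If $\pi$ is residually finite, so is $\pi_1D(K)$.
\end{thm}

\begin{proof}
Since $\pi$ is a retract of $\pi_1D(K)$, one implication is Lemma \ref{L:subgroups}. By the same lemma, it remains to show that $W(\widetilde L)\rtimes\pi$ inherits $k$-goodness and residual finiteness from $\pi$.

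Write $S=\{s_1,\dots,s_m\}$. Let $\widetilde L_j$ be the full subcomplex of $\widetilde L$ spanned by the lifts of $s_1,\dots,s_j$, and put $G_j=W(\widetilde L_j)\rtimes\pi$. Thus $G_0=\pi$ and $G_m=W(\widetilde L)\rtimes\pi$. Fix a lift $v$ of $s_j$. Let $\Lambda$ be the set of its neighbours in $\widetilde L_{j-1}$, and let $W_\Lambda\le G_{j-1}$ be the subgroup they generate. The group $\pi$ permutes the lifts of $s_j$ freely and transitively, and no two of them are adjacent. Hence $G_j$ is obtained from $G_{j-1}$ by adjoining one involution $v$ that commutes with $\Lambda$:
\begin{equation}\label{E:step}
G_j=G_{j-1}*_{W_\Lambda}(W_\Lambda\times\Z/2).
\end{equation}

We claim that $W_\Lambda$ is a retract of $G_{j-1}$. The covering $\widetilde L\to L$ maps $\Lambda$ bijectively onto a set $\bar\Lambda$ of neighbours of $s_j$. As $L$ is flag, two adjacent vertices of $\bar\Lambda$ span a triangle with $s_j$, and this triangle has a lift containing $v$. So the bijection preserves and reflects adjacency, and it identifies $W_\Lambda$ with the subgroup $W_{\bar\Lambda}$ of $W(L)$. Consider the homomorphism $G_{j-1}\to W(L)$ that kills $\pi$ and sends each vertex to its image. Composing it with the retraction $W(L)\to W_{\bar\Lambda}\cong W_\Lambda$ proves the claim.

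Thus \eqref{E:step} is an amalgam along a common retract. If $G_{j-1}$ is $k$-good, then so are $W_\Lambda$, $W_\Lambda\times\Z/2$ and $G_j$, by Lemma \ref{L:subgroups} and Corollary \ref{C:closure}. If $G_{j-1}$ is residually finite, then so is $G_j$ by \cite{BE}. We conclude by induction.
\end{proof}

\section{Examples}\label{S:examples}

\subsection{Two torus bundles}
Let $A=\Z^2$ and $\mu=\left(\begin{smallmatrix}2&1\\1&1\end{smallmatrix}\right)$. We consider the groups
\[
\Sol=A\rtimes_\mu\gen t,\qquad
\Nil=\gen{r,s,t\mid [r,t]=[s,t]=1,\ rsr^{-1}=st}.
\]
Both have the form $\Z^2\rtimes\Z$. They are the fundamental groups of closed orientable aspherical $3$-manifolds $Y_\Sol$ and $Y_\Nil$, and they are $k$-good for every $k$ by Corollary \ref{C:closure}. For $e\ge1$ we write $\Nil(e)=(\Z/e)^2\rtimes\Z/e$ for the reduction of $\Nil=\gen{s,t}\rtimes\gen r$ modulo $e$. In it $t$ has order $e$.

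\begin{lem}\label{L:nil}
In any representation of $\Nil$ the eigenvalues of $t$ are roots of unity. If $\chr k=p>0$, every element of $\F_p^\times$ occurs as such an eigenvalue.
\end{lem}

\begin{proof}
For the first claim we may assume that $k$ is algebraically closed. Since $t$ is central, its generalized eigenspace $V_\lambda$ is a subrepresentation. On it $t$ is a commutator, so $\lambda^{\dim V_\lambda}=1$. For the second claim take the regular representation of $\Nil(p-1)$.
\end{proof}

\begin{lem}\label{L:sol}
Let $V$ be a representation of $\Sol$ in which all eigenvalues of $t$ are roots of unity. Then $A$ has finite image. If $\chr k>0$, then $\Sol$ has finite image.
\end{lem}

\begin{proof}
We may assume that $k$ is algebraically closed. Only finitely many characters of $A$ occur as composition factors of $V$, and $t$ permutes them. So they are all fixed by $\mu^e$ for some $e\ge1$. Hence $A'=(\mu^e-1)A$ acts unipotently. This subgroup is $\mu$-stable. It has finite index because the eigenvalues $(3\pm\sqrt5)/2$ of $\mu$ are not roots of unity.

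If $\chr k>0$, unipotent operators have finite order. Thus $A$ and $\gen t$ have finite images, and so does $\Sol$.

If $\chr k=0$, the logarithm gives a linear map $A'\otimes_\Z k\to\End(V)$ which intertwines $\mu$ with conjugation by $t$. All eigenvalues of the latter are roots of unity, and none of the former are. So the map is zero and $A'$ acts trivially.
\end{proof}

Combining the two lemmas gives our obstruction in characteristic zero.

\begin{prop}\label{P:obstruction}
Let $\Gamma$ be a group containing $\Sol$, and containing elements $r,s$ which together with $t\in\Sol$ satisfy the relations of $\Nil$. Suppose that the restriction $H^2(\Gamma,\Q)\to H^2(A,\Q)$ is nonzero. Then $\Gamma$ is not $k$-good for any field $k$ of characteristic zero.
\end{prop}

\begin{proof}
Choose $x\in H^2(\Gamma,k)$ with nonzero restriction to $A$, and let $k\to W$ be an injection of representations of $\Gamma$. By Lemmas \ref{L:nil} and \ref{L:sol}, the group $A$ acts on $W$ through a finite quotient. By Maschke's theorem the injection splits over $A$. So the image of $x$ in $H^2(A,W)$ is nonzero, and $x$ is not killed.
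\end{proof}

Since $\det\mu=1$, the Wang sequence provides a class $\omega\in H^2(\Sol,\Q)$ with nonzero restriction to $A$. We will verify the hypothesis of Proposition \ref{P:obstruction} by extending $\omega$.

\subsection{Failure in characteristic zero}
Put
\[
\Gamma_0=\Sol*_{\gen t}\Nil .
\]

\begin{thm}\label{T:zero}
The group $\Gamma_0$ is residually finite, and it is $k$-good if and only if $\chr k>0$. It is the fundamental group of a compact aspherical PL $4$-manifold with nonempty boundary.
\end{thm}

\begin{proof}
As $H^2(\gen t,\Q)=0$, the class $\omega$ extends to $\Gamma_0$ by the Mayer--Vietoris sequence. So $\Gamma_0$ is not $k$-good in characteristic zero, by Proposition \ref{P:obstruction}.

For each $m\ge1$ choose a positive multiple $e$ of $m$ with $\mu^e\equiv1\pmod m$, and put $\Sol(m)=(A/mA)\rtimes\Z/e$. We obtain a surjection
\[
q_m\colon\Gamma_0\longrightarrow\Sol(m)*_{\Z/e}\Nil(e).
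\]
Its target is an amalgam of finite groups, so it is virtually free and hence residually finite. Any given element of $\Sol$ or $\Nil$ outside $\gen t$ is mapped outside $\Z/e$ for all large $m$. Likewise any given nontrivial power of $t$ survives for all large $m$. By the normal form theorem every nontrivial element of $\Gamma_0$ survives under some $q_m$. Thus $\Gamma_0$ is residually finite.

Now let $\chr k=p>0$. The finite group $\Sol(m)$ embeds in a finite quotient of the target of $q_m$. So $\Gamma_0$ has a normal subgroup of finite index which meets $\Sol$ in $mA\rtimes\gen{t^e}$ and meets $\gen t$ in $\gen{t^e}$. As $m$ varies, these intersections are cofinal among the subgroups of finite index in $\Sol$ and in $\gen t$. By Lemmas \ref{L:nil} and \ref{L:sol}, $\Sol$ has finite image in every representation of $\Gamma_0$. Hence $\Sol$ and $\gen t$ are effaceable in $\Gamma_0$ by Lemma \ref{L:effaceable}(3). Killing $A$ retracts $\Gamma_0$ onto $\Nil$, so $\Nil$ is effaceable as well. By Proposition \ref{P:amalgam}, $\Gamma_0$ is $k$-good.

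Finally, choose solid tori in $Y_\Sol$ and $Y_\Nil$ whose cores represent $t$. Glue $Y_\Sol\times[0,1]$ to $Y_\Nil\times[0,1]$ along the copies of these solid tori at level $1$, matching the oriented cores. The result is a compact aspherical $4$-manifold with fundamental group $\Gamma_0$.
\end{proof}

\subsection{Failure in positive characteristic}
We will use Higman's group
\[
\Hig=\gen{h_i,\ i\in\Z/4\mid h_{i+1}h_ih_{i+1}^{-1}=h_i^2}.
\]
It has no nontrivial finite quotient, and $h=h_0$ has infinite order \cite{Higman}. Its presentation complex is aspherical and acyclic \cite{DV}. By Mal'cev's theorem $\Hig$ acts trivially on every representation. Being acyclic, it is therefore $k$-good for every $k$.

Fix an integer $m\ge2$ and let $B=\gen{a,t\mid tat^{-1}=a^m}=\Z[1/m]\rtimes\gen t$. Let $E$ be the ascending HNN extension of $B$, with stable letter $u$, for the injective endomorphism $a\mapsto a^2$, $t\mapsto t$. The elements $t$ and $u$ generate a copy of $\Z^2$ in $E$. Identifying $u$ with $h$, we set
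\[
Q=E*_{\gen{t,u}}\big(\gen t\times\Hig\big),\qquad P=Q*_BQ .
\]
For any group $R$ with a chosen element $t$ of infinite order we define
\[
R[m]=P*_{\gen t}R .
\]
All the vertex groups used to build $P$ have finite classifying spaces of dimension at most three, and all the edge groups have ones of dimension at most two. So if $R$ has a finite classifying space of dimension at most three, the same holds for $R[m]$.

\begin{prop}\label{P:eigenvalue}
Suppose that $R$ is $k$-good. Then $R[m]$ is $k$-good if and only if $t-m$ is invertible on every representation of $R$.
\end{prop}

\begin{proof}
Killing $a$ and the two copies of $\Hig$ defines a retraction $\rho\colon R[m]\to R$. In a representation of $R[m]$ both copies of $\Hig$ act trivially. Hence so does $u$, and then the relation $uau^{-1}=a^2$ shows that so does $a$. Thus every representation $V$ factors through $\rho$, and $\cO(R[m])=\cO(R)$. The comparison map \eqref{E:comparison} for $R[m]$ is therefore that for $R$ followed by $\rho^*$. Now $\rho^*$ is split injective, with cokernel the relative cohomology $H^*(R[m],R;V)$. We have to determine when this vanishes.

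The presentation complex of $B$ is aspherical and is obtained from the circle $t$ by attaching one $1$-cell and one $2$-cell. With coefficients in $\Z[t^{\pm1}]$, on which $a$ acts trivially, the relative chain complex is
\[
\Z[t^{\pm1}]\xrightarrow{\ t-m\ }\Z[t^{\pm1}]
\]
in degrees $2$ and $1$. So $H^*(B,\gen t;V)$ consists of the kernel and the cokernel of $t-m$ on $V$.

The endomorphism $a\mapsto a^2$, $t\mapsto t$ acts on this chain complex by multiplication by $2$ in degree one. It does so in degree two as well, since $t-m$ is not a zero divisor. The pair $(E,\gen{t,u})$ is the mapping torus of this endomorphism of $(B,\gen t)$, and $u$ acts trivially on $V$. The endomorphism of $H^*(B,\gen t;V)$ appearing in the Wang sequence is thus $2-1=1$, and $H^*(E,\gen{t,u};V)=0$. By excision $H^*(Q,\gen t\times\Hig;V)=0$. As $\Hig$ is acyclic and acts trivially, it follows that $H^*(Q,\gen t;V)=0$.

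Excision and the Mayer--Vietoris sequence of $P=Q*_BQ$ relative to $\gen t$ now give
\[
H^n(R[m],R;V)\cong H^n(P,\gen t;V)\cong H^{n-1}(B,\gen t;V).
\]
This vanishes for all $n$ exactly when $t-m$ is invertible on $V$.
\end{proof}

\begin{exmp}\label{X:finite}
Take $R=\Hig$ and $t=h$. Then $t$ acts as the identity on every representation. So for $d\ge1$ the group $\Hig[d+1]$ fails to be $k$-good exactly when $\chr k$ is a prime dividing $d$.
\end{exmp}

\begin{exmp}\label{X:cofinite}
Take $R=\Nil$ with its central generator $t$. In characteristic zero $m$ is not a root of unity, and in characteristic dividing $m$ it is zero. In any other characteristic $p$ it lies in $\F_p^\times$. By Lemma \ref{L:nil}, the group $\Nil[m]$ fails to be $k$-good exactly when $\chr k$ is a prime not dividing $m$.
\end{exmp}

\section{Comparison results}\label{S:comparison}

\subsection{Dependence on the characteristic}

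\begin{thm}\label{T:main}
Let $\Sigma$ be a finite or cofinite subset of $\{0\}\cup\{\text{primes}\}$. For every $n\ge 7$ there is a closed aspherical $n$-manifold $M$ such that, for every field $k$,
\[
\pi_1M \text{ is $k$-good}\iff \chr k\notin\Sigma .
\]
If $\Sigma=\{0\}$, such a manifold exists for every $n\geq4$ and may be chosen with $\pi_1M$ residually finite.
\end{thm}

\begin{proof}
Let $\Sigma_+$ be the set of primes in $\Sigma$. We define a group $\Gamma_+$ as follows.
\begin{itemize}
\item If $\Sigma_+$ is finite, with product $d$, let $\Gamma_+=\Hig[d+1]$.
\item If $\Sigma_+$ omits a nonempty finite set of primes, with product $m$, let $\Gamma_+=\Nil[m]$.
\item If $\Sigma_+$ contains every prime, let $\Gamma_+=\Nil[2]*\Nil[3]$.
\end{itemize}
Put $\Gamma=\Gamma_+*\Gamma_0$ if $0\in\Sigma$, and $\Gamma=\Gamma_+$ otherwise. By Examples \ref{X:finite} and \ref{X:cofinite}, Theorem \ref{T:zero} and Corollary \ref{C:closure}, the group $\Gamma$ is $k$-good if and only if $\chr k\notin\Sigma$.

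It has a classifying space which is a finite simplicial complex of dimension at most three. This embeds in $\mathbb R^n$ for $n\ge7$. Let $K$ be a regular neighbourhood of it. By Theorem \ref{T:davis}, $M=D(K)$ has the required property.

If $\Sigma=\{0\}$ and $n\ge4$, take for $K$ the product of the $4$-manifold of Theorem \ref{T:zero} with $[0,1]^{n-4}$. Then $\pi_1D(K)$ is also residually finite, by Theorem \ref{T:davis}.
\end{proof}

\begin{cor}
Let $k$ have characteristic zero. For fundamental groups of closed aspherical manifolds, goodness in Serre's sense does not imply $k$-goodness, and $k$-goodness does not imply goodness in Serre's sense.
\end{cor}

\begin{proof}
Take $\Sigma=\{0\}$, respectively let $\Sigma$ be the set of all primes.
\end{proof}

A weak form of the second implication does hold, provided the subgroup is fixed before the prime is chosen.

\begin{prop}\label{P:almostall}
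Let $\Gamma$ be a $\Q$-good group with a finite classifying space, and let $\Gamma'$ be a subgroup of finite index. Then $H^*(\widehat{\Gamma'},\F_p)\to H^*(\Gamma',\F_p)$ is surjective for all but finitely many primes $p$.
\end{prop}

\begin{proof}
By Lemma \ref{L:subgroups} we may assume that $\Gamma'=\Gamma$. A homogeneous basis of $H^*(\Gamma,\Q)$ is represented by finitely many cocycles $c_i\in\cO(\Gamma)^{\otimes n_i}$, viewed as functions on $\Gamma^{n_i}$. They involve matrix entries of finitely many representations. As $\Gamma$ is finitely generated, there is an integer $d\geq1$ such that these representations, and the coefficients expressing the $c_i$ in their entries, are defined over $\Z[1/d]$. Replacing $d$ by a multiple, we may assume that $H^*(\Gamma,\Z[1/d])$ is free on the classes of the $c_i$. For $p\nmid d$ the reductions of the $c_i$ then give a basis of $H^*(\Gamma,\F_p)$. They factor through a finite quotient of $\Gamma$, so they come from $\widehat\Gamma$.
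\end{proof}

\subsection{Extensions}
We finally show that effaceability of the kernel in Proposition \ref{P:extension} cannot be replaced by goodness. The idea is to create a Heisenberg group in a mapping torus by means of a Dehn twist.

\begin{thm}\label{T:extension}
There is a closed aspherical $4$-manifold $M$ with a self-homeomorphism $\Phi$ such that $\pi_1M$ is residually finite and $k$-good for every field $k$, while the fundamental group $\pi_1M\rtimes_\Phi\Z$ of the mapping torus is not $k$-good for any field of characteristic zero.
\end{thm}

\begin{proof}
Let $T$ be a torus with an open disc removed, and put $Z=S^1\times S^1\times T$. We take the base point on $\partial Z$, and denote by $t\in\pi_1Z=\Z^2\times F_2$ the class of the first circle. Choose a map $\theta\colon T\to S^1$ which equals $1$ on $\partial T$ and has degree one on some $s\in\pi_1T$. Then
\[
\phi(z,w,x)=(z\,\theta(x),w,x)
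\]
is a homeomorphism of $Z$ which fixes $\partial Z$ pointwise. It satisfies $\phi_*t=t$ and $\phi_*s=st$.

Glue $Y_\Sol\times[0,1]$ to $Z$ along solid tori in their boundaries whose oriented cores represent $t$. This gives a compact aspherical PL $4$-manifold $K$ with
\[
\pi=\pi_1K=\Sol*_{\gen t}\pi_1Z .
\]
Both factors are residually finite and $k$-good for every $k$, and both retract onto $\gen t$. So $\pi$ is residually finite and $k$-good for every $k$, by \cite{BE} and Corollary \ref{C:closure}. By Theorem \ref{T:davis} the same holds for the fundamental group of $M=D(K)$.

Extend $\phi$ to $K$ by the identity. Since it fixes $\partial K$ pointwise, $\mathrm{id}\times\phi$ descends to a homeomorphism $\Phi$ of $M$. The inclusion $K\to M$ and the retraction $M\to K$ intertwine $\phi$ and $\Phi$. Hence $\Gamma_1=\pi\rtimes_\phi\gen r$ is a retract of $\pi_1M\rtimes_\Phi\Z$. By Lemma \ref{L:subgroups} it suffices to show that $\Gamma_1$ is not $k$-good in characteristic zero.

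The elements $r,s,t$ of $\Gamma_1$ satisfy the relations of $\Nil$, and
\[
\Gamma_1=\big(\Sol\times\gen r\big)*_{\gen{t,r}}\big(\pi_1Z\rtimes\gen r\big).
\]
Pull $\omega$ back along the projection $\Sol\times\gen r\to\Sol$. Its restriction to $\gen{t,r}$ comes from $H^2(\gen t,\Q)=0$. By the Mayer--Vietoris sequence this class, together with the zero class on the second factor, extends to a class in $H^2(\Gamma_1,\Q)$. The extension is nonzero on $A$, so Proposition \ref{P:obstruction} applies.
\end{proof}

\begin{rem}
The group $\pi_1M\rtimes_\Phi\Z$ is good in Serre's sense, by his extension theorem \cite[I, \S 2.6]{Serre}. So it gives a second example separating the two notions.
\end{rem}

\end{document}
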